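\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{wide,labelindent=0pt,itemsep=3pt,label=\textnormal{(\roman*)}}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\D{\mathbb D}
\def\cH{\mathcal H}\def\cE{\mathcal E}\def\1{\mathbf 1}\def\wh{\widehat}
\def\bs{\mathbf s}\def\bm{\mathbf m}\def\bxi{\boldsymbol\xi}
\newcommand{\jp}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title[Hyperbolic Anderson model in every dimension]
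{The hyperbolic Anderson model in every dimension:\\ sharp Skorohod solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave equation on $\R^d$ with a multiplicative Gaussian noise of covariance $|t-s|^{-\alpha_0}\gamma(x-y)$, in the Skorohod sense. For $\alpha_0\in(0,1)$ we find a necessary and sufficient condition for well-posedness, in every dimension and with no sign assumption on $\gamma$. For $\gamma\ge0$, it shows that the criterion of Chen, Deya, Song and Tindel remains valid up to $d=5$ and fails from $d=6$ on. For time-independent noise with $\gamma\geq 0$ and $d\le4$, a global solution exists if and only if the spectral measure of the ball of radius $R$ is $o(R^3)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Solvability of the hyperbolic Anderson model beyond Dalang's condition has so far been understood only in dimension at most three, where the wave kernel is positive. This article treats all dimensions. It turns out that the answer is governed by the spectral mass of spherical shells, and that balls give the right answer only in low dimension.

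For $d\ge1$, we study the equation
\begin{equation}\label{e:swe}
\partial_t^2u=\Delta u+u\,\dot W\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0,\quad\partial_tu(0,\cdot)=u_1,
\end{equation}
in the Skorohod sense (Definition \ref{d:sol}). The noise is centered and Gaussian, with
\begin{equation}\label{e:cov}
\E[\dot W(s,x)\dot W(t,y)]=|s-t|^{-\alpha_0}\gamma(x-y),\qquad\alpha_0\in[0,1).
\end{equation}
Here $\gamma$ is a non-negative definite distribution with spectral measure $\mu$. We write $\gamma\ge0$ when $\gamma$ is moreover a non-negative measure. For $d\le3$ and $\gamma\ge0$, Chen, Deya, Song and Tindel \cite{CDST} proved that
\begin{equation}\label{e:old}
\int_{\R^d}(1+|\xi|^2)^{-\frac{3-\alpha_0}2}\mu(d\xi)<\infty
\end{equation}
is necessary and sufficient for solvability if $\alpha_0\in(0,1)$, and sufficient if $\alpha_0=0$.

Set $\jp{x}=1+|x|$, and let $B_R$ be the closed ball of radius $R$ centered at $0$. We call the data $(u_0,u_1)$ \emph{admissible} if $\wh u_0$ and $\jp\eta^{-1}\wh u_1$ are finite measures. This includes constants, as well as the displacements with $\wh u_0\in L^1$ used in \cite{CDST}. Our main result is the following.

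\begin{theorem}\label{t:main}
Let $d\ge1$ and $\alpha_0\in(0,1)$, and let $\mu$ be an arbitrary spectral measure. The following statements are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The measure $\mu$ satisfies
\begin{equation}\label{e:new}
\sup_{\eta\in\R^d}\int_{\R^d}\frac{\mu(d\xi)}{\big(1+|\xi+\eta|\big)^2\,\big(1+\big||\xi+\eta|-|\eta|\big|\big)^{1-\alpha_0}}<\infty .
\end{equation}
\item For all admissible data, \eqref{e:swe} has a unique global solution, and all its moments are finite.
\item For $u_1=0$ and every $u_0$ with $\wh u_0\in L^1$, \eqref{e:swe} has a solution on some interval $[0,T]$, where $T>0$ may depend on $u_0$.
\end{enumerate}
\end{theorem}

Condition \eqref{e:old} is the finiteness of the integral in \eqref{e:new} at $\eta=0$. The next result says when this single value is enough.

\begin{theorem}\label{t:dim}
Let $\alpha_0\in(0,1)$.
\begin{enumerate}
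\item If $d\le5$ and $\gamma\ge0$, then \eqref{e:old} and \eqref{e:new} are equivalent. They are also equivalent to solvability for the data $(1,0)$.
\item If $d\ge6$ and $2<a<5/2$, there is a covariance with $0\le\gamma(x)\le C|x|^{-a}$ for which \eqref{e:new} fails. It satisfies \eqref{e:old} when $a<3-\alpha_0$.
\item If $d\ge9$, or if $d\ge7$ and $\alpha_0<\frac{d-6}{d-2}$, there is $\gamma\ge0$ satisfying \eqref{e:old} for which even the data $(1,0)$ have no solution on any time interval.
\end{enumerate}
\end{theorem}

For time-independent noise, \cite{CDST} leaves a gap between the necessary and the sufficient condition. We close it by means of the quantity
\[
\ell=\limsup_{R\to\infty}R^{-3}\mu(B_R)\in[0,\infty].
\]

\begin{theorem}\label{t:static}
Let $\alpha_0=0$. There are constants $c_d,C_d>0$ depending only on $d$ such that the following holds.
\begin{enumerate}
\item For any $d$ and $\mu$, if the data $(1,0)$ have a solution on $[0,T]$, then $\ell T\le C_d$.
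\item Let $d\le4$ and $\gamma\ge0$. If $\ell T<c_d$, then all admissible data have a unique solution on $[0,T]$. Hence \eqref{e:swe} is globally solvable if and only if $\ell=0$, and locally solvable if and only if $\ell<\infty$. We always have $\ell=0$ for $d\le2$. For $d=3$, we have $\ell<\infty$, and $\ell=0$ if and only if $\gamma(\{0\})=0$.
\item If $d\ge5$, there are $\gamma\ge0$ with $\ell=0$ and $u_0$ with $\wh u_0\in L^1$ such that the data $(u_0,0)$ have no solution on any time interval.
\end{enumerate}
\end{theorem}

For the usual examples, the threshold can be computed in every dimension.

\begin{corollary}\label{c:ex}
Let $d\ge1$ and $\alpha_0\in[0,1)$.
\begin{enumerate}
\item Let $\R^d=\prod_j\R^{d_j}$ and $\mu(d\xi)=\prod_j|\xi^{(j)}|^{\alpha_j-d_j}d\xi$, with $0<\alpha_j\le d_j$ for $j\geq1$. Set $\alpha=\sum_{j\ge1}\alpha_j$. If $\alpha+\alpha_0<3$, all admissible data have a global solution. Otherwise the data $(1,0)$ have none.
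\item Let $\mu(d\xi)=|\xi|^{\alpha-d}d\xi$ with any $\alpha>0$. The data $(1,0)$ have a global solution if and only if $\alpha+\alpha_0<\min\{3,\,2+d/2\}$.
\end{enumerate}
\end{corollary}

Part (i) covers Riesz kernels and fractional Brownian sheets with Hurst indices in $[1/2,1)$. For $d=1$, in terms of the Hurst indices $H_0=1-\alpha_0/2$ and $H=1-\alpha/2$, the condition in (ii) reads $H_0+H>3/4$.

\begin{remark}
Two questions remain open. For $\alpha_0=0$, when $d\ge5$ or $\gamma$ changes sign, our necessary condition and our sufficient condition (Proposition \ref{p:laplace}) do not match in general. For $\alpha_0>0$, $\gamma\geq0$ and the single datum $(1,0)$, we do not know whether \eqref{e:old} suffices when $d=6$, or when $d\in\{7,8\}$ and $\alpha_0\ge\frac{d-6}{d-2}$.
\end{remark}

Let us compare these statements with earlier work.
\begin{enumerate}
\item For noise that is white in time, the relevant assumption is Dalang's condition $\int\jp\xi^{-2}\mu(d\xi)<\infty$ \cite{Dal}. Its uniform version $\sup_\eta\int\jp{\xi+\eta}^{-2}\mu(d\xi)<\infty$ appears in Peszat \cite{Pes}; see also Conus and Dalang \cite{CD}. This is \eqref{e:new} with $\alpha_0=1$.
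\item For noise colored in time, Balan \cite{Bal} and Balan and Song \cite{BS} solved \eqref{e:swe} under Dalang's condition, the latter in all dimensions. To our knowledge, this was the best result available for $d\ge4$. For Riesz kernels it requires $\alpha<2$.
\item Balan, Chen and Chen \cite{BCC} treated homogeneous time-independent noises for $d\le3$, and found the exact blow-up time for white noise on $\R^3$. Theorem \ref{t:static} shows that a white component is the only possible cause of blow-up when $d=3$ and $\gamma\ge0$.
\item For rough noise in $d=1$, the threshold is $H>1/4$ when $H_0=1/2$ \cite{BJQ}, and this condition suffices when $H_0>1/2$ \cite{SSX}. Wang, Xia and Zheng \cite{WXZ} recently proved Corollary \ref{c:ex}(ii) for $d=1$ and $\alpha_0=0$; we quote the necessity part of that case from them. They conjectured the range $\alpha<\min\{3,2+d/2\}$ for $\alpha_0=0$ in all dimensions, which the corollary confirms. Chen, Lee and Xia \cite{CLX} conjectured that $\alpha+\alpha_0<3$ suffices for all $\alpha<2d$. For $\alpha_0\in(0,1)$ and the data $(1,0)$, this is true if $d\ge2$, and false if $d=1$ and $\alpha_0>1/2$.
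\end{enumerate}

The proof in \cite{CDST} uses the positivity of $\gamma$ and of the wave kernel, through monotonicity in time and a maximum principle in Fourier space. We replace both by a two-sided estimate for each chaos. Put
\begin{equation}\label{e:Q}
q(\eta,\eta')=\frac1{\jp{\eta'}^{2}\,\jp{|\eta'|-|\eta|}^{1-\alpha_0}},\qquad
Q_n(\eta)=\int\prod_{k=1}^nq(\eta_{k-1},\eta_k)\,\mu^{\otimes n}(d\bxi),
\end{equation}
where $\eta_0=\eta$ and $\eta_k=\eta+\xi_1+\dots+\xi_k$. Thus \eqref{e:new} says that $Q_1$ is bounded. We show that a plane wave of frequency $\eta$ produces an $n$-th chaos whose variance is at most $(Cn^{-\alpha_0})^nQ_n(\eta)$, and at least $c_nQ_n(\eta)$ on average in time. The factor $n^{-\alpha_0n}$ comes from decoupling the noise over $n$ time blocks. It is the reason why no smallness is needed in \eqref{e:new}.

Several other ingredients are borrowed. The Laplace transform with parameter of order $n$ comes from \cite{CDST}. Lower bounds through Wick exponentials are used in \cite{BCC,BCW,WXZ}. The passage from the wave to the heat equation is classical, and is exploited for this model in \cite{CH}. Lemma \ref{l:shell} adapts Mattila's argument on spherical averages \cite{Mat}, and our lattice example follows those of \cite{IR,LR}.

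Section \ref{s:pre} sets up the equation. Theorem \ref{t:main} is proved in Section \ref{s:frac}, and time-independent noise is studied in Section \ref{s:static}. Section \ref{s:dim} completes the proofs of the other results. The constants $c,C>0$ may change from line to line. They never depend on the frequencies, and depend on $n$ only when indicated.

\section{Preliminaries}\label{s:pre}

\subsection{The Gaussian noise}
We use the convention $\wh\varphi(z)=\int e^{iz\cdot y}\varphi(y)dy$, and refer to \cite{Nua} for Malliavin calculus.

\begin{hypothesis}
The measure $\mu$ is non-negative, symmetric and tempered, and $\int\varphi\,d\gamma=\int\wh\varphi\,d\mu$ for Schwartz functions $\varphi$. We let $\nu(d\tau)=c_{\alpha_0}|\tau|^{\alpha_0-1}d\tau$ be the spectral measure of $|t|^{-\alpha_0}$ if $\alpha_0>0$, and $\nu=\delta_0$ if $\alpha_0=0$.
\end{hypothesis}

The Fourier transform identifies the Hilbert space $\cH$ of the noise with the space of $h\in L^2(\nu\otimes\mu)$ such that $h(-z)=\overline{h(z)}$. Let $W$ be the isonormal process on $\cH$, and $I_n$ the multiple integrals, extended linearly to complex kernels. With $\cE(h)=\exp(W(h)-\frac12\|h\|^2)$ we have, for symmetric $f$,
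\[
\E|I_n(f)|^2=n!\|f\|^2,\qquad\E[I_n(f)\cE(h)]=\jp{f,h^{\otimes n}}.
\]
Our kernels will be functions $F(\bs,\bxi)$ of $n$ times and $n$ spatial frequencies, identified with their Fourier transform in $\bs$. Accordingly,
\[
\|F\|^2=\int|F(\cdot,\bxi)|_n^2\,\mu^{\otimes n}(d\bxi),\qquad\text{where}\quad
|\varphi|_n^2=\int|\wh\varphi(\tau)|^2\nu^{\otimes n}(d\tau).
\]

\subsection{The Skorohod solution and its chaos expansion}
Let $G$ be the wave kernel, so that $\wh G_t(\xi)=\sin(t|\xi|)/|\xi|$, and let $w=\partial_tG_t*u_0+G_t*u_1$. The mild form of \eqref{e:swe} is
\begin{equation}\label{e:mild}
u(t,x)=w(t,x)+\int_0^t\!\!\int_{\R^d}G_{t-s}(x-y)u(s,y)W(ds,dy).
\end{equation}
Since $G_t$ is only a distribution when $d\ge4$, we test \eqref{e:mild} against $\cE(h)$. Here $h$ ranges over the dense subspace $\cH_0$ of bounded, compactly supported elements of $\cH$. The duality defining the Skorohod integral then replaces $\dot W$ by the smooth bounded potential
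\[
V_h(t,x)=\int e^{i(\tau t+\xi\cdot x)}\overline{h(\tau,\xi)}\,\nu(d\tau)\mu(d\xi).
\]

\begin{definition}\label{d:sol}
A $\sigma(W)$-measurable random field $u$ is a solution on $[0,T]$ if $\sup_{t\le T,x}\E|u(t,x)|^2<\infty$ and, for each $h\in\cH_0$, the function $v=\E[u\,\cE(h)]$ is continuous and is a weak solution of $\partial_t^2v=\Delta v+V_hv$ with data $(u_0,u_1)$. A solution is global if this holds for all $T$.
\end{definition}

Complex data are allowed, by linearity. Admissible data are superpositions, with respect to finite measures in $\eta$, of the \emph{plane waves} $(e^{i\eta\cdot x},0)$ and $(0,\jp\eta e^{i\eta\cdot x})$. For these, $w(s,x)=w_\eta(s)e^{i\eta\cdot x}$, where $w_\eta(s)$ equals $\cos(s|\eta|)$ or $\jp\eta\wh G_s(\eta)$. Write $r_k=|\eta_k|$ and $s_{n+1}=t$, and set
\begin{equation}\label{e:g}
g_n(\bs,\bxi;t,x)=e^{i\eta_n\cdot x}\,w_\eta(s_1)\prod_{k=1}^n\frac{\sin(r_k(s_{k+1}-s_k))}{r_k}\,\1_{\{0<s_1<\dots<s_n<t\}}.
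\end{equation}
For general admissible data, $g_n$ is defined by superposition. We denote by $f_n=f_n(t,x)$ the symmetrization of $g_n$ in the pairs $(s_k,\xi_k)$.

\begin{proposition}\label{p:chaos}
There is a solution on $[0,T]$ if and only if $\sup_{t\le T,x}\sum_nn!\|f_n(t,x)\|^2<\infty$. It is then unique, and $u=w+\sum_{n\ge1}I_n(f_n)$.
\end{proposition}

\begin{proof}
The deterministic problem in Definition \ref{d:sol} has a unique solution, given by the Picard series $w+\sum_n\jp{f_n,h^{\otimes n}}$. This series converges because $h$ is integrable and $\int|g_n|d\bs\le C_Tt^{2n}/(2n)!$. If $u$ is a solution, replace $h$ by $\varepsilon h$, identify the powers of $\varepsilon$, and polarize. This shows that the $n$-th kernel of $u(t,x)$ equals $f_n(t,x)$ almost everywhere. Conversely, if the bound holds, the chaos series satisfies the definition.
\end{proof}

\begin{remark}
Convergence of the same series is the solvability criterion used in \cite{CDST}. When $d\le3$ and $\gamma\ge0$, positivity shows that the series for $w\equiv1$ is non-decreasing in $t$ and independent of $x$. Up to a constant, it also dominates the series for any bounded $w$, and is dominated by the series for any $w\ge a_0>0$. So in that case Theorem \ref{t:static} applies to the class of data and the notion of solution of \cite{CDST} as well.
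\end{remark}

\section{Existence and uniqueness for time-fractional noise}\label{s:frac}

Except in Lemma \ref{l:baire}, we assume in this section that $\alpha_0\in(0,1)$. Constants may depend on $\alpha_0$ and $T$.

\subsection{On the necessary condition}

\begin{proposition}\label{p:lower}
For $n\ge1$ and $T>0$, the kernels of the data $(e^{i\eta\cdot x},0)$ satisfy
\[
\int_0^T\|f_n(t,0)\|^2dt\ge c_n\,Q_n(\eta).
\]
\end{proposition}

\begin{proof}
Fix $\bxi$ and a nonzero $\phi\ge0$ in $C_c^\infty((0,T/(n+1)))$. With $s_0=0$, set
\[
\chi(\bs,t)=\prod_{k=0}^n\phi(s_{k+1}-s_k)\,e^{ir_k(s_{k+1}-s_k)}.
\]
This function is supported in $\{0<s_1<\dots<s_n<t<T\}$, where $f_n=g_n/n!$. Taking the increments as variables, we obtain
\[
n!\int f_n\,\chi\,d\bs\,dt=\int\phi(s)\cos(r_0s)e^{ir_0s}ds\ \prod_{k=1}^n\int\phi(s)\frac{\sin(r_ks)}{r_k}e^{ir_ks}ds.
\]
The first factor has real part $\int\phi(s)\cos^2(r_0s)ds\ge c$. Each other factor is continuous in $r_k\geq0$. It is positive at $0$, and for $r_k>0$ its imaginary part is positive and asymptotic to $(2r_k)^{-1}\int\phi$ at infinity. The product therefore has modulus at least $c_n\prod_{k=1}^n\jp{r_k}^{-1}$.

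On the other hand, $\chi$ is a fixed test function multiplied by $e^{ir_nt}\prod_{k=1}^ne^{i(r_{k-1}-r_k)s_k}$. Its Fourier transform in $\bs$ thus satisfies
\[
\int_0^T\!\!\int|\wh\chi(\tau,t)|^2\prod_{k=1}^n|\tau_k|^{1-\alpha_0}d\tau\,dt\le C_n\prod_{k=1}^n\jp{r_k-r_{k-1}}^{1-\alpha_0}.
\]
The Plancherel and Cauchy--Schwarz inequalities give $\int_0^T|f_n(\cdot,\bxi;t,0)|_n^2dt\ge c_n\prod_kq(\eta_{k-1},\eta_k)$. It remains to integrate in $\bxi$.
\end{proof}

\begin{lemma}\label{l:baire}
Let $\alpha_0\in[0,1)$ and assume statement \textnormal{(c)} of Theorem \ref{t:main}. Then there is $T>0$ such that the first kernel $f_1^\eta$ of the data $(e^{i\eta\cdot x},0)$ satisfies $\sup_\eta\int_0^T\|f_1^\eta(t,0)\|^2dt<\infty$.
\end{lemma}

\begin{proof}
For $\upsilon\in L^1(\R^d)$, let $N_T(\upsilon)^2=\int_0^T\|\int f_1^\eta(t,0)\upsilon(\eta)d\eta\|^2dt$. At each point $(\tau,\xi,t)$, the time Fourier transform of $f_1^\eta$ is bounded and continuous in $\eta$. By Fatou's lemma, $N_T$ is a lower semicontinuous seminorm on $L^1$, possibly infinite. By (c) and Proposition \ref{p:chaos}, the closed sets $\{N_{1/k}\le k\}$, $k\geq1$, cover $L^1$. Baire's theorem yields $N_T\le C\|\cdot\|_{L^1}$ for some $T$. Let $\upsilon$ approximate $\delta_\eta$ and apply Fatou's lemma again.
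\end{proof}

\subsection{Bound for the $n$-th chaos}
We need two one-dimensional lemmas. The first controls iterated oscillatory integrals.

\begin{lemma}\label{l:osc}
Let $J$ be an interval of length at most $T$, and $J^m_<=\{\bs\in J^m:s_1<\dots<s_m\}$. For all $m\ge1$ and $y\in\R^m$,
\[
\big|e^{iy\cdot\bs}\1_{J^m_<}\big|_m^2\le\prod_{k=1}^mC\,|J|\,\jp{y_k}^{\alpha_0-1},
\]
with $C$ independent of $m$.
\end{lemma}

\begin{proof}
It suffices to treat $J=[0,1]$. Indeed, scaling then gives the factors $C|J|(|J|^{-1}+|y_k|)^{\alpha_0-1}$ in general. Define $a_0=1$ and
\[
a_k(t)=\int_0^te^{i(\tau_k+y_k)s}a_{k-1}(s)\,ds,
\]
viewed as a function of $t\in[0,1]$ with values in $L^2(\nu^{\otimes k})$. We must bound $\|a_m(1)\|^2$. Let $N_k$ be the sum of the supremum norm and the $\frac12$-H\"older seminorm of $a_k$. Since $N_0=1$, it is enough to prove that $N_k^2\le C\jp{y_k}^{\alpha_0-1}N_{k-1}^2$.

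Take $[t,t']\subset[0,1]$ of length $\delta$, and set $F=a_{k-1}\1_{[t,t']}$ and $N=N_{k-1}$. With $\varepsilon=\pi/|\lambda|$ we have
\[
2\|\wh F(\lambda)\|\le\int\|F(s+\varepsilon)-F(s)\|ds\le N\delta\varepsilon^{1/2}+2N\min(\varepsilon,\delta)\le3N(\delta\varepsilon)^{1/2}.
\]
Together with $\|\wh F\|\le N\delta$ and Plancherel's identity, this gives
\begin{equation}\label{e:two}
\|\wh F(\lambda)\|^2\le CN^2\delta\jp\lambda^{-1},\qquad\int\|\wh F(\lambda)\|^2d\lambda\le CN^2\delta .
\end{equation}
Now
\[
\|a_k(t')-a_k(t)\|^2=c_{\alpha_0}\int\|\wh F(\tau+y_k)\|^2|\tau|^{\alpha_0-1}d\tau .
\]
On $\{|\tau|<\jp{y_k}/2\}$ we have $\jp{\tau+y_k}\ge\jp{y_k}/2$, and we use the first bound in \eqref{e:two}. On the complement we use the second. Both parts are at most $CN^2\delta\jp{y_k}^{\alpha_0-1}$. As $a_k(0)=0$, the claim follows.
\end{proof}

The second lemma compares the noise with one that is independent on different time blocks.

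\begin{lemma}\label{l:block}
Split $[0,t]$ into $K$ equal intervals $I_1,\dots,I_K$. Every bounded $\varphi$ supported in $[0,t]$ satisfies
\begin{equation}\label{e:block}
|\varphi|_1^2\le CK^{1-\alpha_0}\sum_{j=1}^K|\varphi\1_{I_j}|_1^2,\qquad\Big|\int\varphi\Big|^2\le Ct^{\alpha_0}|\varphi|_1^2,
\end{equation}
where $C$ depends only on $\alpha_0$.
\end{lemma}

\begin{proof}
By scaling, assume that $|I_j|=1$, and write $\varphi_j=\varphi\1_{I_j}$. Since $|s|^{-\alpha_0}=c\int_0^\infty(h-|s|)_+h^{-2-\alpha_0}dh$, we have $|\varphi|_1^2=c\int_0^\infty P_h(\varphi)h^{-2-\alpha_0}dh$, where
\[
P_h(\varphi)=\iint\varphi(s)\overline{\varphi(s')}(h-|s-s'|)_+ds\,ds'=\int_\R\Big|\int_x^{x+h}\varphi\Big|^2dx.
\]
For $h\ge1$ we have $P_h(\varphi_j)=(h-1)|\int\varphi_j|^2+P_1(\varphi_j)$. Integrating in $h$ gives $|\int\varphi_j|^2+P_1(\varphi_j)\le C|\varphi_j|_1^2$. The case $K=1$ of this is the second inequality in \eqref{e:block}. It also follows that $P_h(\varphi_j)\le Ch|\varphi_j|_1^2$ for $h\ge1$.

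A window of length $h$ meets at most $\min(h+2,K)$ blocks, so $P_h(\varphi)\le\min(h+2,K)\sum_jP_h(\varphi_j)$. Treating $h\le1$ and $h\ge1$ separately, we get
\[
|\varphi|_1^2\le\Big(3+C\int_1^\infty\frac{\min(h+2,K)}{h^{1+\alpha_0}}dh\Big)\sum_j|\varphi_j|_1^2\le CK^{1-\alpha_0}\sum_j|\varphi_j|_1^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:upper}
For plane wave data of frequency $\eta$, and all $t\le T$, $x\in\R^d$ and $n\ge1$,
\[
n!\,\|f_n(t,x)\|^2\le\big(Cn^{-\alpha_0}\big)^n\,Q_n(\eta).
\]
\end{proposition}

\begin{proof}
\noindent\textit{Step 1: Decoupling.} Split $[0,t]$ into $n$ equal blocks $I_1,\dots,I_n$. Apply the first inequality of \eqref{e:block} to each time variable in turn, the others being in Fourier modes. This yields
\[
\|f_n\|^2\le(Cn^{1-\alpha_0})^n\sum_{j_1,\dots,j_n}\|f_n\1_{I_{j_1}\times\dots\times I_{j_n}}\|^2.
\]
For $\bm=(m_1,\dots,m_n)$ with $m_j\geq0$ and $\sum m_j=n$, set $D_\bm=I_1^{m_1}\times\dots\times I_n^{m_n}$ and $\bm!=\prod m_j!$. By symmetry, the $n!/\bm!$ boxes obtained by permuting the factors of $D_\bm$ contribute equally. On $D_\bm$, only the $\bm!$ permutations that preserve the blocks contribute to $f_n$. Hence $\|f_n\1_{D_\bm}\|\le\frac{\bm!}{n!}\|g_n\1_{D_\bm}\|$, and
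\begin{equation}\label{e:step1}
n!\|f_n\|^2\le(Cn^{1-\alpha_0})^n\sum_\bm\bm!\,\|g_n\1_{D_\bm}\|^2 .
\end{equation}

\smallskip\noindent\textit{Step 2: Bound on a cell.} Fix $\bm$, and split each $I_j$ with $m_j\geq1$ into $m_j$ equal intervals. Up to a null set, $D_\bm\cap\{s_1<\dots<s_n\}$ is a disjoint union of at most $\prod_{m_j\geq1}\binom{2m_j-1}{m_j}\le4^n$ cells of the form
\[
A=\{s_1<\dots<s_n,\ s_k\in J_k\text{ for all }k\},
\]
where the $J_k$ are among the small intervals. Each cell is a Cartesian product of simplices $J^m_<$, and $\prod_k|J_k|=\prod_j(t/nm_j)^{m_j}\le(T/n)^n/\bm!$. Lemma \ref{l:osc} therefore gives
\begin{equation}\label{e:cell}
\big|e^{iy\cdot\bs}\1_A\big|_n^2\le\frac{(C/n)^n}{\bm!}\prod_{k=1}^n\jp{y_k}^{\alpha_0-1}.
\end{equation}

\smallskip\noindent\textit{Step 3: Expansion of the wave kernels.} For each $r\geq0$ there is a complex measure $\kappa_r$ such that
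\[
\frac{\sin(rs)}r=\int e^{i\rho s}\kappa_r(d\rho)\ \text{ for }s\in[0,T],\qquad\int\jp{|\rho|-r}\,|\kappa_r|(d\rho)\le\frac C{\jp r}.
\]
For $r\ge1$, take $\kappa_r=(\delta_r-\delta_{-r})/(2ir)$. For $r<1$, multiply by a fixed smooth cutoff equal to $1$ on $[0,T]$ and use Fourier inversion. The function $w_\eta$ has a similar representation with $r=r_0$, and with the bound $C$ instead of $C/\jp r$.

Inserting these into \eqref{e:g} writes $g_n\1_A$ as a superposition of the functions $e^{iy\cdot\bs}\1_A$, with $y_k=\rho_{k-1}-\rho_k$, up to factors of modulus one. Observe that
\[
\jp{r_k-r_{k-1}}\le\jp{y_k}\,\jp{|\rho_k|-r_k}\,\jp{|\rho_{k-1}|-r_{k-1}}.
\]
We take square roots in \eqref{e:cell} and use this inequality. Each factor $\jp{|\rho_k|-r_k}$ then occurs at most twice, with total exponent at most $1-\alpha_0\le1$. Minkowski's inequality gives
\[
|g_n(\cdot,\bxi)\1_A|_n^2\le\frac{(C/n)^n}{\bm!}\prod_{k=1}^nq(\eta_{k-1},\eta_k).
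\]

\smallskip\noindent\textit{Step 4: Conclusion.} Integrate in $\bxi$ and sum over the cells by the triangle inequality. We obtain $\bm!\|g_n\1_{D_\bm}\|^2\le(C/n)^nQ_n(\eta)$. There are at most $4^n$ vectors $\bm$, so \eqref{e:step1} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Assume (a). Integrating successively in $\xi_n,\dots,\xi_1$ gives $Q_n\le(\sup Q_1)^n$. By Proposition \ref{p:upper} and Minkowski's inequality, all admissible data satisfy $n!\|f_n(t,x)\|^2\le(Cn^{-\alpha_0})^n$ for $t\le T$. Proposition \ref{p:chaos} gives existence and uniqueness. The hypercontractive bound $\|I_n(f_n)\|_p\le(p-1)^{n/2}\|I_n(f_n)\|_2$, $p\ge2$, gives all moments. So (b) holds, and (b) clearly implies (c). Finally, (c) implies (a) by Lemma \ref{l:baire} and Proposition \ref{p:lower} with $n=1$. \qed

\begin{remark}
Let $\tilde g_n$ be the symmetrization of $g_n$ in its first $n-1$ variables. Then \eqref{e:step1} also holds with $(n-1)!\|\tilde g_n\|^2$ on the left: in Step 1, the last nonzero $m_j$ is simply replaced by $m_j-1$ in the counting. So the integrand in \eqref{e:mild}, understood as $\sum_nI_{n-1}(\tilde g_n)$, lies in $L^2(\Omega;\cH)$. By \cite[Proposition 1.3.7]{Nua} it is Skorohod integrable, and \eqref{e:mild} holds as written. The same is true in the setting of Proposition \ref{p:laplace} below, which bounds $\|g_n\|$ itself.
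\end{remark}

\section{Existence and uniqueness for time-independent noise}\label{s:static}

In this section $\alpha_0=0$.

\subsection{On the necessary condition}

\begin{proof}[Proof of Theorem \ref{t:static}\textnormal{(i)}]
Let $u$ be a solution with data $(1,0)$, and $M=\sup_{t\le T}\|u(t,0)\|_2$. Let $\lambda_1$ and $\phi_1$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta$ on $B_1$, with $\phi_1(0)=\max\phi_1=1$. Put $\Lambda=2\lambda_1+2$. We may assume $\mu\neq0$. For large $R$, take
\[
h=\frac{\Lambda R^2}{\mu(B_R)}\1_{B_R},\qquad\text{so that}\qquad\|h\|^2=\frac{\Lambda^2R^4}{\mu(B_R)},\qquad V_h(x)=\frac{\Lambda R^2}{\mu(B_R)}\int_{B_R}\cos(\xi\cdot x)\mu(d\xi).
\]
Since $\cos1>1/2$, we have $V_h\ge(\lambda_1+1)R^2$ on $B_{1/R}$.

Let $v$ solve $\partial_t^2v=\Delta v+V_hv$ for all $t\geq0$, with data $(1,0)$. The Picard series and the Cauchy--Schwarz inequality give, respectively,
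\begin{equation}\label{e:v}
|v(t,x)|\le e^{\sqrt\Lambda Rt}\quad\text{for all }t,\qquad|v(t,0)|\le Me^{\|h\|^2/2}\quad\text{for }t\le T.
\end{equation}
The $n$-th Picard term has its frequencies in $B_{nR}$, so the derivatives of $v$ also grow at most exponentially in $t$. Hence
\[
z(s,x)=\frac1{\sqrt{\pi s}}\int_0^\infty e^{-t^2/4s}v(t,x)\,dt
\]
solves $\partial_sz=\Delta z+V_hz$ with $z(0,\cdot)=1$, and is bounded for bounded $s$. By the maximum principle, $z\ge0$. Comparison with the subsolution $e^{R^2s}\phi_1(Rx)$ on $B_{1/R}$ then gives $z(s,0)\ge e^{R^2s}$.

Choose $s=T/(8\sqrt\Lambda R)$, so that $\sqrt\Lambda Rt\le t^2/8s$ for $t\ge T$. Splitting the integral at $t=T$ and using \eqref{e:v}, we find
\[
\exp\Big(\frac{TR}{8\sqrt\Lambda}\Big)\le M\exp\Big(\frac{\Lambda^2R^4}{2\mu(B_R)}\Big)+\sqrt2 .
\]
Letting $R\to\infty$ yields $\ell T\le4\Lambda^{5/2}$.
\end{proof}

\subsection{On the sufficiency of a shell condition}
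For $\eta\in\R^d$, $r\ge0$ and $h\ge1$, define
\begin{equation}\label{e:shell}
\Sigma(\eta,r,h)=\big\{\xi:\big||\xi+\eta|-r\big|\le h\big\},\qquad
\Theta(h)=\sup_{\eta,\,r}\frac{\mu(\Sigma(\eta,r,h))}{(h+r)^2},\qquad S(p)=\sup_{h\ge p}\frac{\Theta(h)}h .
\end{equation}

\begin{proposition}\label{p:laplace}
There is an absolute constant $c_0>0$ with the following property, for every $d$ and $\mu$. If $S(1)<\infty$ and $T\lim_{p\to\infty}S(p)<c_0$, then all admissible data have a unique solution on $[0,T]$.
\end{proposition}

\begin{proof}
All constants in this proof are absolute. Consider plane wave data, and fix $p\ge1$ and $\zeta=p+i\lambda$. Set $D_k=1+||\lambda|-r_k|/p$, and note that
\begin{equation}\label{e:res}
|\zeta^2+r_k^2|\ge\tfrac12\,pD_k\,(p+|\lambda|+r_k).
\end{equation}
Since $\nu=\delta_0$, we have $\|g_n(t,x)\|^2=\int|y_n(t)|^2\mu^{\otimes n}(d\bxi)$, where $y_n(t)=\int g_n(\bs,\bxi;t,0)d\bs$. The Laplace transform of $y_n$ is
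\[
Y_n(\zeta)=Y_0(\zeta)\prod_{k=1}^n(\zeta^2+r_k^2)^{-1},
\]
where $Y_0$ is that of $w_\eta$. By \eqref{e:res}, $|Y_0|\le C/(pD_0)$. Moreover $\int D_k^{-4/3}d\lambda\le Cp$, and hence $\int(D_0D_n)^{-2/3}d\lambda\le Cp$. Laplace inversion and the Cauchy--Schwarz inequality thus give
\begin{equation}\label{e:inv}
|y_n(t)|^2\le\frac{Ce^{2pt}}p\int_\R D_0^{-4/3}\prod_{k=1}^n\frac{D_k^{2/3}}{|\zeta^2+r_k^2|^2}\,d\lambda .
\end{equation}

Fix $\lambda$ and $\eta_{k-1}$, and let $h=2^{j+1}p$ with $j\geq0$. The set of $\xi_k$ where $2^j\le D_k<2^{j+1}$ lies in $\Sigma(\eta_{k-1},|\lambda|,h)$, so its measure is at most $S(p)h(h+|\lambda|)^2$. On this set, \eqref{e:res} gives $|\zeta^2+r_k^2|\ge ch(h+|\lambda|)$. Therefore
\[
\int\frac{D_k^{2/3}\,\mu(d\xi_k)}{|\zeta^2+r_k^2|^2}\le C\sum_{j\ge0}\frac{2^{2j/3}S(p)}{2^jp}\le\frac{CS(p)}p .
\]
Integrating \eqref{e:inv} in $\xi_n,\dots,\xi_1$ and then in $\lambda$, we get $\|g_n(t,x)\|^2\le Ce^{2pt}(CS(p)/p)^n$. In particular each $\|g_n\|$ is bounded for $t\leq T$. For $n\ge T$, the choice $p=n/T$ gives
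\[
n!\|f_n(t,x)\|^2\le n!\|g_n(t,x)\|^2\le C\big(CT\,S(n/T)\big)^n .
\]
These bounds are uniform in $\eta$. We conclude by Minkowski's inequality and Proposition \ref{p:chaos}.
\end{proof}

\section{The role of the dimension}\label{s:dim}

Let $\D=\{1,2,4,\dots\}$. We first observe that the function $\Theta$ of \eqref{e:shell} also controls condition \eqref{e:new}.

\begin{lemma}\label{l:Q1}
We have $\sup_\eta Q_1(\eta)\le C\sum_{h\in\D}h^{\alpha_0-1}\Theta(h)$.
\end{lemma}

\begin{proof}
Write $r_0=|\eta|$ and $r_1=|\eta+\xi|$. Suppose first that $|r_1-r_0|\le r_0/2$ and $h\le\jp{r_1-r_0}<2h$, with $h\in\D$. Then $\xi\in\Sigma(\eta,r_0,2h)$ and $\jp{r_1}\ge c(h+r_0)$. This region contributes at most $Ch^{\alpha_0-1}\Theta(2h)$.

If $|r_1-r_0|>r_0/2$, then $r_1\le3|r_1-r_0|$, so that $q(\eta,\eta+\xi)\le C\jp{r_1}^{\alpha_0-3}$. The part where $h\le\jp{r_1}<2h$ lies in $\Sigma(\eta,0,2h)$, and also contributes at most $Ch^{\alpha_0-1}\Theta(2h)$.
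\end{proof}

\subsection{Non-negative covariances in low dimension}

\begin{lemma}\label{l:shell}
Let $\gamma\ge0$. With constants depending only on $d$, we have for $h\geq1$
\begin{equation}\label{e:mattila}
\Theta(h)\le Ch\,\sup_{r\ge h}\ \sum_{K\in h\D,\ K\le r}\Big(\frac Kr\Big)^{\frac{5-d}2}\frac{\mu(B_K)}{K^3},
\end{equation}
and $c\,\gamma(\{0\})\le\limsup_{K\to\infty}K^{-d}\mu(B_K)\le C\gamma(\{0\})$.
\end{lemma}

\begin{proof}
For a Schwartz function $\Phi$, write $\check\Phi$ for its inverse Fourier transform. Since $\gamma\ge0$,
\begin{equation}\label{e:pars}
\Big|\int\Phi(\xi+\eta)\mu(d\xi)\Big|\le\int|\check\Phi|\,d\gamma,
\end{equation}
with equality if $\eta=0$ and $\check\Phi\ge0$. Let $\psi=\theta*\theta$, where $\theta\ge0$ is smooth, radial, and positive exactly on $\{|\xi|<1/2\}$. Then $\psi\ge0$ is supported in $B_1$ and $\psi\ge c$ on $B_{1/2}$. Also $\check\psi\ge0$, and $\check\psi\ge c$ on $B_1$. Apply \eqref{e:pars} to $\psi(\cdot/K)$, and cover a ball of radius $2K$ by balls of radius $K/2$. This gives, for all $\eta$,
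\begin{equation}\label{e:doub}
\mu(\eta+B_{2K})+K^d\gamma(B_{1/K})\le CK^d\int\check\psi(Kx)\gamma(dx)\le C\mu(B_K).
\end{equation}
By dominated convergence, $\int\check\psi(Kx)\gamma(dx)\to\check\psi(0)\gamma(\{0\})$ as $K\to\infty$. This proves the last assertion.

If $r\le h$, then \eqref{e:doub} gives $\mu(\Sigma(\eta,r,h))\le C\mu(B_h)$. This is accounted for by the choice $r=h$ in \eqref{e:mattila}.

Now let $r\ge h$. Take $\phi=\check\psi(\cdot/2)$, which is non-negative, at least $c$ on $B_2$, and has Fourier support in $B_1$. Let $\sigma_r$ be the surface measure on the sphere of radius $r$, and $\Phi=h^{1-d}\phi(\cdot/h)*\sigma_r$. Then $\Phi\ge0$, and $\Phi\ge c$ within distance $h$ of the sphere. The classical decay of $\wh\sigma_r$ gives
\[
|\check\Phi(x)|\le Chr^{d-1}(1+r|x|)^{-\frac{d-1}2}\1_{\{|x|\le1/h\}}.
\]
We use \eqref{e:pars}, decompose dyadically in $|x|$, and apply \eqref{e:doub}:
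\[
\mu(\Sigma(\eta,r,h))\le Chr^{d-1}\sum_{K\in h\D,\ K\le r}\Big(\frac Kr\Big)^{\frac{d-1}2}\frac{\mu(B_K)}{K^{d}}
=Chr^2\sum_{K\in h\D,\ K\le r}\Big(\frac Kr\Big)^{\frac{5-d}2}\frac{\mu(B_K)}{K^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}\textnormal{(i)}]
For $d\le5$, the factor $(K/r)^{(5-d)/2}$ is at most $1$. Since $\alpha_0>0$, Lemmas \ref{l:Q1} and \ref{l:shell} give
\[
\sup_\eta Q_1(\eta)\le C\sum_{h\in\D}h^{\alpha_0}\sum_{K\in\D,\ K\ge h}\frac{\mu(B_K)}{K^3}\le C\sum_{K\in\D}K^{\alpha_0-3}\mu(B_K)\le CQ_1(0).
\]
So \eqref{e:old} implies \eqref{e:new}, which implies solvability for the data $(1,0)$. The latter implies \eqref{e:old}, by Proposition \ref{p:lower} with $n=1$ and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:static}\textnormal{(ii)}]
For $d\le4$, the weights $(K/r)^{(5-d)/2}$ in \eqref{e:mattila} have a bounded sum. Thus $S(p)\le C\sup_{K\ge p}K^{-3}\mu(B_K)$, and Proposition \ref{p:laplace} applies when $\ell T<c_d$. The converse statements follow from part (i). The description of $\ell$ for $d\le3$ follows from the last assertion of Lemma \ref{l:shell}.
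\end{proof}

\subsection{Counterexamples in high dimension}
Let $\sigma$ be the uniform probability on the unit sphere. Fix $C$ such that $b(x)=C(1+|x|^2)^{-(d-1)/4}$ dominates $|\wh\sigma(x)|$. As a mixture of Gaussians, $b$ is non-negative definite. For $1\le K\le r$, set
\[
\gamma_{r,K}(x)=\big(b(rx)+\wh\sigma(rx)\cos(rx_1)\big)e^{-K^2|x|^2/2}.
\]
This function is non-negative and non-negative definite. We claim that its spectral measure satisfies
\begin{equation}\label{e:mass}
\mu_{r,K}\big(\Sigma(re_1,r,1)\big)\ge c/K .
\end{equation}
Indeed, $\mu_{r,K}$ dominates half the law of $-re_1+r\omega+KZ$, where $\omega$ has law $\sigma$ and $Z$ is an independent standard Gaussian vector. Decompose $Z=(Z_1,Z')$ along $\omega$ and its orthogonal complement. If $|Z'|\le1/2$, then $|r\omega+KZ|=r$ for some value of $Z_1$ in $[-1/4,0]$. This norm is $K$-Lipschitz in $Z_1$, and \eqref{e:mass} follows.

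We shall also use the elementary bound
\begin{equation}\label{e:ball}
\mu(B_R)\le e\int e^{-|\xi|^2/R^2}\mu(d\xi)=CR^d\int e^{-R^2|x|^2/4}\gamma(x)dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:dim}\textnormal{(ii)}]
Let $\gamma=\sum_{j\ge1}2^{ja}\gamma_{2^j,1}$. Since $(d-1)/2\ge5/2>a$,
\[
0\le\gamma(x)\le C\sum_j2^{ja}(1+2^j|x|)^{-5/2}\le C|x|^{-a}.
\]
By \eqref{e:ball}, $\mu(B_R)\le CR^a$, which gives \eqref{e:old} when $a<3-\alpha_0$. On the other hand, \eqref{e:mass} yields $Q_1(2^je_1)\ge c\,2^{j(a-2)}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}\textnormal{(iii)}]
By Propositions \ref{p:chaos} and \ref{p:lower}, it suffices to arrange that $Q_n(0)=\infty$ for some $n$.

\smallskip\noindent\textit{Case 1: $d\ge9$.} Choose $a\in(2,5/2)$ and $a'$, both smaller than $3-\alpha_0$, with $a+a'>5-\alpha_0$. Let $\gamma^{(6)}$ be the covariance on $\R^6$ constructed above with exponent $a$. On $\R^6\times\R^{d-6}$, set
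\[
\gamma(x,x')=\gamma^{(6)}(x)+|x'|^{-a'}\sum_{j\ge1}j^{-2}\big(1+\cos(2^jx_1)\big).
\]
Since $0<a'<d-6$, this is a non-negative covariance. We have $\mu(B_R)\le C(R^a+R^{a'})$, so \eqref{e:old} holds.

Let $r=2^j$. In $Q_2(0)$, restrict $\xi_1$ to $\{re_1\}\times B_r$, a set of measure at least $cj^{-2}r^{a'}$. Restrict $\xi_2$ to $\Sigma(re_1,r,1)\times\{0\}$, a set of measure at least $cr^a$. Then $|\eta_1|\le2r$ and $||\eta_2|-|\eta_1||\le1$. Hence $Q_2(0)\ge cj^{-2}r^{a+a'+\alpha_0-5}$ for all $j$, and $Q_2(0)=\infty$.

\smallskip\noindent\textit{Case 2: $d\geq7$ and $\alpha_0<\frac{d-6}{d-2}$.} Choose $a$ with $\frac{2d}{d-2}<a<3-\alpha_0$. For $j\geq1$, put $N=2^j$, $R=N^{d/a}$ and $L=R/N$, and let
\[
\mu_j=\sum_{k\in\Z^d}e^{-|k|^2/N^2}\delta_{Lk},\qquad\mu=\sum_{j\ge1}j^{-2}\mu_j .
\]
Poisson's summation formula shows that $\gamma\ge0$. For $\rho\ge1$ we have $\mu_j(B_\rho)\le C\min(1+\rho/L,N)^d\le C\rho^a$, so \eqref{e:old} holds.

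On $\{k\in\Z^d:0<|k|\le N\}$, the integer $|k|^2$ takes at most $N^2$ values. Some sphere centered at $0$ therefore contains a subset $E$ of these points with $\#E\ge cN^{d-2}$. Restrict $\eta_1,\dots,\eta_n$ to $LE$. Each $\xi_k$ is then an atom of mass at least $e^{-4}j^{-2}$, and $|\eta_1|=\dots=|\eta_n|\le R$. Hence
\[
Q_n(0)\ge R^{-1}\big(cj^{-2}N^{d-2}R^{-2}\big)^n=R^{-1}\big(cj^{-2}R^{\varepsilon}\big)^n,\qquad\varepsilon=\frac{a(d-2)}d-2>0 .
\]
Fix $n>1/\varepsilon$ and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:static}\textnormal{(iii)}]
Let $R_j=2^{4^j}$ and
\[
\gamma=\sum_{j\ge1}2^{-j}\gamma_j,\qquad\gamma_j=R_j^2\sum_{K\in\D,\ K\le R_j}K\,\gamma_{R_j,K}.
\]
Since $d\ge5$, we have $r^2b(rx)\le C|x|^{-2}$. Thus $\gamma_j(x)\le C|x|^{-2}\sum_{K\in\D}Ke^{-K^2|x|^2/2}\le C|x|^{-3}$, uniformly in $j$. Each $\gamma_j$ is bounded, so $|x|^3\gamma(x)\to0$ as $x\to0$. Then \eqref{e:ball} gives $\ell=0$. By \eqref{e:mass}, however, $\mu(\Sigma(R_je_1,R_j,1))\ge c\,2^jR_j^2$.

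For the data $(e^{i\eta\cdot x},0)$, a direct computation gives
\[
\int f_1^\eta(s,\xi;t,0)\,ds=\frac{2\sin(t(r_1+r_0)/2)\,\sin(t(r_1-r_0)/2)}{(r_1+r_0)(r_1-r_0)}.
\]
If $r_0\ge2$, $|r_1-r_0|\le1$ and $t\le1$, its modulus is at least $ct\,r_0^{-1}|\sin(t(r_1+r_0)/2)|$. Taking $\eta=R_je_1$, we obtain $\int_0^T\|f_1^\eta(t,0)\|^2dt\ge c_T2^j$ for every $T>0$. Lemma \ref{l:baire} concludes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{c:ex}}
In both parts, $\mu(B_R)=cR^\alpha$. If $\alpha+\alpha_0\ge3$, then $Q_1(0)=\infty$ when $\alpha_0>0$, and $\ell>0$ when $\alpha_0=0$. By Proposition \ref{p:lower} or Theorem \ref{t:static}(i), the data $(1,0)$ have no global solution. From now on, assume $\alpha+\alpha_0<3$.

\smallskip\noindent\textit{Part \textnormal{(i)}.} We first show that
\begin{equation}\label{e:disp}
\Big|\int e^{-z|\xi+\eta|^2}\mu(d\xi)\Big|\le C|z|^{-\alpha/2},\qquad\operatorname{Re}z>0,\ \eta\in\R^d.
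\end{equation}
The integral factorizes, so we may assume that there is a single factor. The case $\alpha=d$ is explicit. For $\alpha<d$, write $|\xi|^{\alpha-d}=c\int_0^\infty s^{(d-\alpha)/2-1}e^{-s|\xi|^2}ds$ and use
\[
\Big|\int e^{-z|\xi+\eta|^2-s|\xi|^2}d\xi\Big|=\Big(\frac\pi{|z+s|}\Big)^{d/2}\big|e^{-\frac{zs}{z+s}|\eta|^2}\big|\le\frac C{(|z|+s)^{d/2}}.
\]
Integration in $s$ gives \eqref{e:disp}.

We claim that $\Theta(h)\le Ch^{\alpha-2}$. Taking $z$ real in \eqref{e:disp} gives $\mu(\Sigma(\eta,r,h))\le C(h+r)^\alpha$. This suffices if $\alpha\le2$ or $r\le h$. If $2<\alpha<3$ and $h\le r$, we bound
\[
\1_{\Sigma(\eta,r,h)}(\xi)\le C\exp\Big(-\frac{|\xi+\eta|^2}{r^2}\Big)\exp\Big(-\frac{(|\xi+\eta|^2-r^2)^2}{(rh)^2}\Big).
\]
Write the last Gaussian as a Fourier integral in the variable $|\xi+\eta|^2-r^2$. Then \eqref{e:disp} yields
\[
\mu(\Sigma(\eta,r,h))\le Crh\int_\R|r^{-2}+it|^{-\alpha/2}dt=Chr^{\alpha-1}\le Cr^2h^{\alpha-2}.
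\]
This proves the claim. We conclude by Lemma \ref{l:Q1} and Theorem \ref{t:main} if $\alpha_0>0$, and by Proposition \ref{p:laplace} if $\alpha_0=0$.

\smallskip\noindent\textit{Part \textnormal{(ii)}.} In view of (i), only the case $d\in\{1,2\}$, $\alpha>d$ remains. Put $\beta=\alpha+\alpha_0$.

Suppose that $\alpha_0>0$ and $\beta<2+d/2$. Let $\omega(\eta)=\jp\eta^{1-d/2}\ge1$ and $\rho=|\eta|$. In polar coordinates,
\[
\int q(\eta,\eta+\xi)\,\omega(\eta+\xi)\,\mu(d\xi)\le C\int_0^\infty\jp r^{d/2-2}\jp{r-\rho}^{\alpha_0-1}(r+\rho)^{\alpha-d}dr .
\]
The range $r\le\rho/2$ contributes at most $C\jp\rho^{\beta-1-d}\log(2+\rho)$. The range $\rho/2\le r\le2\rho$ contributes at most $C\jp\rho^{\beta-2-d/2}$, and the rest at most $C\int_0^\infty\jp r^{\beta-3-d/2}dr$. All three are bounded by $C\omega(\eta)$. Iterating, we get $Q_n(0)\le C^n$, and Proposition \ref{p:upper} gives a global solution.

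Suppose that $\alpha_0=0$ and $\alpha<2+d/2$. Pick $\alpha_0'\in(0,1)$ with $\alpha+\alpha_0'<2+d/2$, and apply the second inequality of \eqref{e:block} to each time variable. For $t\le T$, this bounds $\|f_n\|^2$ by $C^n$ times the same quantity for the index $\alpha_0'$. Hence $n!\|f_n\|^2\le(Cn^{-\alpha_0'})^n$, and there is a global solution.

Finally, let $d=1$ and $\beta\ge5/2$. If $\alpha_0>0$, restricting to $\xi_1\ge2$ and $|\xi_1+\xi_2|\le1$ gives $Q_2(0)\ge c\int_2^\infty\xi^{2\beta-6}d\xi=\infty$, and Proposition \ref{p:lower} applies. If $\alpha_0=0$, it is proved in \cite[Theorem 1.1]{WXZ} that the chaos series diverges for $H=1-\alpha/2\le-1/4$. \qed

\end{document}
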